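\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\tr}{\mathrm{tr}}

\title[Tunneling between nearby magnetic wells]{Tunneling between nearby radial magnetic wells:\\ optimal distance and eigenvalue crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the semiclassical magnetic Laplacian in the plane when the field has two radial wells of radius $a$ at distance $L$. Fournais, Morin and Raymond found the asymptotics of the spectral gap for $L>(2+\sqrt6)a$. We prove that their formula holds for $L\geq2\sqrt2\,a$, and that this constant is optimal. At shorter distances, a wave reflected twice between the wells can be exponentially larger than the direct interaction, and we compute its exponent. Closer still, the two lowest eigenvalues can cross infinitely many times.
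\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
For a symmetric double well, the theory of Helffer and Sj\"ostrand \cite{HS84} expresses the gap between the two lowest eigenvalues as $2|w_h|$ plus a remainder, where $w_h$ measures the interaction of the one-well groundstates. In a strong magnetic field, $w_h$ is an oscillatory integral, and it is no longer clear that it exceeds the remainder. For this reason, the results on radial electric wells in a constant field \cite{FSW22,HK,Mor} assume that the wells are far enough apart. So does the formula of Fournais, Morin and Raymond \cite{FMR} for radial magnetic wells, which is our starting point. In \cite[Remark 2]{Mor}, such a condition is described as a limit of the method, and one may hope that it suffices for the wells to be disjoint. The later formula of \cite{FGMR} concerns partially analytic fields and does not cover this setting.

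Magnetic fields can also close the gap. This happens when two tunneling paths interfere \cite{HS87}, for three wells \cite{HKS}, and for suitably designed non-radial electric wells \cite{FSWa,BFG}. For two radial wells, the results quoted above all give a positive gap.

We show that a condition on the distance is necessary in \cite{FMR}, and we find the optimal one. We also show that the gap between two radial wells can vanish.

\subsection{The tunneling results}
Let $0<b_0<b_1$, $L>2a>0$ and $x_\ell=-x_r=(-L/2,0)$. Let $B_\ell$ be a smooth function of $|x-x_\ell|^2$ with values in $[b_0,b_1]$, equal to $b_1$ for $|x-x_\ell|\geq a$. We assume that it takes the value $b_0$ only at $x_\ell$, and that this minimum is non-degenerate. The fields
\[B(x)=B_\ell(x)+B_\ell(-x)-b_1\]
are those of \cite{FMR}, and we call them \emph{admissible}. Let $\lambda_1(h)\leq\lambda_2(h)\leq\dots$ be the eigenvalues of $\LL_h=(-ih\nabla-\mathbf A)^2$, where $\nabla\times\mathbf A=B$. We set
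\[\nu=\frac1{\pi b_1a^2}\int_{\R^2}(b_1-B_\ell)\,\dd x\in\Big(0,1-\frac{b_0}{b_1}\Big),\qquad
\Phi(r)=\int_0^r\Big(\int_{D(x_\ell,t)}B_\ell\,\dd x\Big)\frac{\dd t}{2\pi t},\]
and, with $N=4\nu a^2/L^2$,
\[S=2\Phi(L/2)+\frac{b_1L^2}{4}\Big(\frac{N-1}2+\sqrt{1-N}-N\ln\big(1+\sqrt{1-N}\big)\Big).\]
It is proved in \cite{FMR} that, if $L>(2+\sqrt6)a$,
\begin{equation}\label{eq.T}
\lambda_2(h)-\lambda_1(h)\underset{h\to0}{\sim}c_0\,h^{\frac12+\frac{b_0}{2b_1}}e^{-S/h}.
\end{equation}
The constant $c_0>0$ is defined for all $L>2a$, see Proposition \ref{prop.FMR}.

\begin{theorem}\label{thm.1}
If $L\geq2\sqrt2\,a$, then \eqref{eq.T} holds for every admissible field. If $2a<L<2\sqrt2\,a$, there is an admissible field for which
\[\lim_{h\to0}h\ln\big(\lambda_2(h)-\lambda_1(h)\big)>-S.\]
\end{theorem}

This follows from a more precise result. From now on, $a$ is the exact radius of the support of $b_1-B_\ell$, and we choose units such that
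\[a=1,\qquad b_1=2.\]
(This replaces $L$ by $L/a$ and $h$ by $2h/(b_1a^2)$.) Let $\Delta(P)=L-P-1/P$ and $x_0=L/2-\sqrt{L^2/4-\nu}$. For $P\geq1$ with $\Delta(P)\geq0$, define
\begin{align*}
\Theta(P)&=(LP-P^2-1)(LP-L/P-1),\\
D(P)&=P^{-2}-x_0^2+2\nu\ln\frac{L-1/P}{L-x_0}-\Delta(P)^2.
\end{align*}
Let $L_*=L_*(\nu)$ be the value of $L$ for which $\max\Theta=1-\nu$. For $L\geq L_*$, let $R$ be the smallest solution of $\Theta(R)=1-\nu$, and set
\[S'=S-D(R).\]
By Lemma \ref{lem.Lc}, there is $L_c=L_c(\nu)\in(L_*,2\sqrt2)$ such that $S'-S$ has the sign of $L-L_c$.

\begin{theorem}\label{thm.2}
Assume that $L>L_*$ and $L\geq7/3$. Then
\[\lambda_2(h)-\lambda_1(h)\underset{h\to0}{\sim}c_0\,h^{\frac12+\frac{b_0}{4}}e^{-S/h}+\kappa_h\,e^{-S'/h},\]
where $\kappa_h>0$, $\kappa_h=\OO(h^\infty)$ and $h\ln\kappa_h\to0$. In this range, \eqref{eq.T} therefore holds if and only if $L\geq L_c$.
\end{theorem}

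In an odd gauge, $\LL_h$ commutes with $U\psi(x)=\psi(-x)$. Let $E_+$ and $E_-$ be its lowest eigenvalues on even and odd functions.

\begin{theorem}\label{thm.3}
Assume that $\nu\leq3/4$. Then $L_*>7/3$, and there is $L_0<L_*$ with the following properties.
\begin{enumerate}[\rm(i)]
\item On any open subinterval of $(L_0,L_*)$, the function $L\mapsto E_--E_+$ takes both signs as soon as $h$ is small enough.
\item For every $L$ in a dense $G_\delta$ subset of $(L_0,L_*)$, there is a sequence $h_n\to0$ such that $\lambda_1(h_n)=\lambda_2(h_n)$.
\end{enumerate}
\end{theorem}

Let us make some comments.
\begin{enumerate}
\item The condition $\nu\leq3/4$ holds whenever $b_1\leq4b_0$. For every such well, the three regimes occur in turn as $L$ decreases. For $\nu=1/2$, we have $L_c\approx2.59$ and $L_*\approx2.45$.
\item The coefficient $w_h$ does not vanish for small $h$, whatever $L>2$. In contrast with \cite{FSWa,BFG}, the crossings come from the remainder of the Helffer--Sj\"ostrand formula.
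\item Theorem \ref{thm.1} is sharp, but our description of the gap for a given well is not complete. We prove nothing for $L<7/3$, nor below the interval of Theorem \ref{thm.3}. We expect longer chains of reflections to matter as $L\to2$.
\end{enumerate}

\subsection{Organization and strategy}
In Section \ref{sec.2}, we recall what we need from \cite{FMR} and describe how one well reflects an incoming wave. In Section \ref{sec.3}, we expand $E_\pm$ in an exact series indexed by the number of reflections, using a Faddeev-type decomposition from multiple scattering theory. Only even numbers of reflections contribute to the gap, so the main remainder of \cite{FMR} drops out. The terms are then written as integrals over circles.

Section \ref{sec.4} studies the phase of these integrals. In Section \ref{sec.5}, we move the circles into the complex domain and prove Theorems \ref{thm.1} and \ref{thm.2}. At $L=L_*$, two saddle points coalesce, and Section \ref{sec.6} deduces Theorem \ref{thm.3} from this. The use of Kummer functions comes from \cite{FSW22,FMR}. Propagating a lower bound by analyticity in a parameter is in the spirit of \cite{FSWb}.

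\section{The one-well operator and its reflection coefficients}\label{sec.2}

\begin{notation}
We write $F\lesssim G$ when $|F|\leq Ch^{-C}G$, and we call $F$ \emph{tempered} when $F\lesssim1$. The parameter $\epsilon>0$ is small and fixed, and the constants in $\OO(\epsilon)$ do not depend on it. Operators are bounded between $L^2$ spaces, the form domain $X$ of $\LL_0=(-ih\nabla-x^\perp)^2$, and its dual, as appropriate. If $F$ depends on the energy $E$, then $F^\dagger(E)=F(\overline E)^*$.
\end{notation}

\subsection{Gauges and known results}
Let $(r,\theta)$, $|\theta|\leq\pi$, be polar coordinates at $x_\ell$. Let $\mathsf D=\{r<1\}$ and $H=\{x_1\leq-L/2+\epsilon\}$. We write $B_\ell=2-b(r^2)$ and set
\[\eta(s)=\frac12\int_s^\infty b,\qquad\gamma=\frac\nu h.\]
Then $\eta(0)=\nu$ and $s+\eta(s)\leq1$ on $[0,1]$. For $r\geq1$, we have $\Phi(r)=\Phi_\infty+r^2/2-\nu\ln r$ with a constant $\Phi_\infty$.

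Let $\vartheta$ be a smooth function with bounded gradient, equal to $\theta$ outside $H$. Let $\eta_\flat$ be the product of $\eta$ with a cutoff, valued in $[0,1]$, equal to $1$ near $0$ and supported in $[0,\epsilon^2)$. We put
\[\mathbf A_\ell=x^\perp+(\eta(r^2)-\nu)\nabla\theta+\nu\nabla\vartheta,\]
and we define $\mathbf A_\flat$ in the same way with $\eta_\flat$. Consider
\begin{align*}
\LL_\ell&=(-ih\nabla-\mathbf A_\ell)^2=\LL_0+W,\\
\LL_\flat&=(-ih\nabla-\mathbf A_\flat)^2+h(2-\nabla\times\mathbf A_\flat)=\LL_0+W_\flat.
\end{align*}
The first operator is the one-well operator. The second carries the same flux but has no well, since $\LL_\flat\geq2h$. The first-order operators $W_\flat$ and $V=W-W_\flat$ are supported in $H$ and $\overline{\mathsf D}$, respectively. We may take $\LL_h=\LL_0+W+UWU$. In the \emph{radial gauge} $\psi^{\rm rad}=e^{iLx_2/2h-i\gamma\vartheta}\psi$, both $\LL_\ell$ and $\LL_\flat$ commute with rotations about $x_\ell$.

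Let $\chi(x_1)$ be a smooth cutoff, equal to $1$ near $\{x_1\leq-L/2+1\}$ and to $0$ for $x_1\geq-L/2+1+\epsilon$. Let $\delta_0=(2-b_0)/4$. The following facts are taken from \cite[Sections 2 and 3, Propositions 4.2 and 5.1]{FMR}.

\begin{proposition}[\cite{FMR}]\label{prop.FMR}
Let $L>2$ and let $h$ be small.
\begin{enumerate}[\rm(i)]
\item The lowest eigenvalue $\mu_h=b_0h+\OO(h^2)$ of $\LL_\ell$ is simple, at distance at least $ch^2$ from the rest of the spectrum. Its normalized eigenfunction $\phi$ is radial and positive in the radial gauge. Locally uniformly, $\phi^{\rm rad}=h^{-1/2}(a_0(r)+o(1))e^{-\Phi(r)/h}$ with $a_0>0$.
\item We have $\lambda_{1},\lambda_2=\mu_h+\OO(h^\infty)$ and $\lambda_3-\lambda_1\geq ch^2$.
\item There is $c_0>0$ such that $w_h:=\langle[\LL_0,\chi]\phi,U\phi\rangle\sim-\frac{c_0}2h^{1-\delta_0}e^{-S/h}$.
\end{enumerate}
\end{proposition}

Point (ii) comes from the Agmon estimates based on $\LL_h\geq hB$, which are locally uniform in $L$. They give the lower bound in $E_\pm=\mu_h+\OO(h^\infty)$, and the quasimodes $(1\pm U)\chi\phi$ give the upper bound. In particular, $\{\lambda_1,\lambda_2\}=\{E_+,E_-\}$.

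From now on, $E$ ranges over the complex disc $|E-\mu_h|\leq2h^3$, and the bounds are uniform in $E$ and locally uniform in $L$. We set $\delta=(2h-E)/4h=\delta_0+\OO(h)$. The resolvents of $\LL_0,\LL_\flat,\LL_\ell$ at $E$ are denoted by $G_0,G_\flat,G_\ell$. The first two are tempered. In complex notation,
\begin{equation}\label{eq.G0}
G_0(z,z')=\frac{\Gamma(\delta)}{4\pi h^2}\,\mathsf U\Big(\delta,1,\frac{|z-z'|^2}h\Big)\,e^{(z\overline{z'}-|z|^2/2-|z'|^2/2)/h},
\end{equation}
where $\mathsf U$ is Kummer's function. We have $\mathsf U(\delta,1,z/h)\sim(h/z)^\delta$ locally uniformly off $(-\infty,0]$, see \cite[\S13.7]{DLMF}. Moreover, locally uniformly for $\Re z>\nu$,
\begin{equation}\label{eq.U}
\mathsf U\Big(\delta,1+\gamma,\frac zh\Big)=\int_0^\infty e^{-(zt-\nu\ln(1+t))/h}\frac{t^{\delta-1}\,\dd t}{\Gamma(\delta)(1+t)^{\delta}}\sim\Big(\frac h{z-\nu}\Big)^\delta.
\end{equation}
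This integral and its derivative are tempered on each half-plane $\Re z\geq z_0>\nu$.

\subsection{The reflection operator}
Let $\tr\,\psi=\psi^{\rm rad}|_{r=1}$. Let $\mathcal Pg$ be the solution of $(\LL_\flat-E)\psi=0$ in $\mathsf D$ with $\tr\,\psi=g$. By elliptic regularity, $\mathcal P$ is tempered from $L^2(\partial\mathsf D)$ to $L^2(\mathsf D)$. So is $V\mathcal P$, by Caccioppoli's inequality, because the coefficients of $V$ vanish on $\partial\mathsf D$. If $\varphi$ is supported outside $\mathsf D$, then $G_\flat\varphi=\mathcal P\,\tr\,G_\flat\varphi$ in $\mathsf D$. By duality, for $\varrho\in L^2(\mathsf D)$,
\begin{equation}\label{eq.bal}
G_\flat\varrho=G_\flat\tr^*\mathcal P^\dagger\varrho\quad\text{outside }\mathsf D.
\end{equation}
The reflection operator is the Fourier multiplier
\[\mathcal T=\mathcal P^\dagger(V-VG_\ell V)\mathcal P=\mathcal T^\circ+\frac{\langle\cdot,\beta\rangle\beta}{E-\mu_h},\qquad\beta=\mathcal P(\mu_h)^*V\phi.\]
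The function $\beta$ is a real constant. The operator $\mathcal T^\circ$ is holomorphic in $E$, and it is tempered by the maximum principle. For $m\in\gamma+\Z$, let $\mathcal T_m$ and $g_m$ be the eigenvalues of $\mathcal T^\circ$ and $\tr\,G_\flat\tr^*$ on $e^{i(m-\gamma)\theta}$.

We also need the outgoing wave $\phi_E=-G_\flat\tr^*\beta$. Since $\phi=-G_\flat(\mu_h)V\phi$, \eqref{eq.bal} shows that $\phi_{\mu_h}=\phi$ outside $\mathsf D$. A radial test function gives $g_\gamma(\mu_h)\geq h^C$, so that $0\neq\beta\lesssim e^{-\Phi(1)/h}$. Solving the radial equation as in \cite[Lemma 5.3]{FMR}, we get
\begin{equation}\label{eq.phiE}
\phi_E^{\rm rad}=C_h(E)\,e^{-\Phi(r)/h}\,\mathsf U(\delta,1+\gamma,r^2/h),\qquad r\geq1.
\end{equation}
By \eqref{eq.U}, $C_h(E)$ is tempered and $h^{\frac12+\delta_0}C_h(\mu_h)$ has a positive limit. None of $\mathcal T$, $\beta$, $C_h$ depends on $L$.

\subsection{A Laplace representation}
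The next proposition says that the reflection is a superposition of dilations, up to a controlled remainder. We denote by $\mathsf e_v$ the Dirac mass at $v$, and we write $\hat\rho(m)=\int e^{-mu}\dd\rho(u)$.

\begin{proposition}\label{prop.rho}
Let $0<u_0\leq\ln\frac32$ and $\omega(u)=e^u-1+2\epsilon u$. There is a measure $\rho$ on $[0,u_0]$ such that, for all $m\in\gamma+\Z$,
\begin{equation}\label{eq.rho}
\int e^{-\omega/h}|\dd\rho|=\OO(h^\infty),\qquad\mathcal T_m-\hat\rho(m)\lesssim e^{\omega(u_0)/h-mu_0}.
\end{equation}
It is the restriction to $[0,u_0]$ of
\begin{equation}\label{eq.rho2}
-h\int_0^\infty e^{\Psi(v)/h}\,\mathsf e_v*\big(b(e^{-v})\pi_v+\eta(e^{-v})\pi_v'\big)\,\dd v,
\end{equation}
where $\Psi(0)=0$, $0\leq\Psi'\leq1$ and $\int_{[0,u_0]}e^{-\omega/h}(|\dd\pi_v|+|\dd\pi'_v|)\leq C$. For $E=\mu_h$, these measures are real and, for fixed $u_1\in(0,u_0]$,
\begin{equation}\label{eq.pos}
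\int_{[0,u_1]}e^{-\xi u/h}\dd\pi_v(u)\geq1/C\qquad\text{if }v\leq u_1,\ \xi\geq\omega'(u_1)+\epsilon.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The radial equations.} Let $\xi=hm$ and $s=r^2$. Let $J_m$ and $I_m$ be the regular solutions of the radial equations of $\LL_\ell-E$ and $\LL_\flat-E$ in the mode $m$, equal to $1$ at $r=1$. We write
\[J_m=F(s)\exp\Big(\frac1{2h}\int_1^s(\xi-t-\eta(t))\frac{\dd t}t\Big).\]
Then $y=F'/F$ solves
\begin{equation}\label{eq.ric}
h(sy)'+(\xi-s-\eta)y=q-hsy^2,\qquad q=\delta-b/4.
\end{equation}
The same holds for $I_m$, with $F_\flat,y_\flat,\eta_\flat$ and $q=\delta$.

Let $\bar s\in[1,\frac32]$, and let $\xi$ be complex with $\Re\xi\geq\bar s+\epsilon$. Integration from $s=0$ inverts the left-hand side of \eqref{eq.ric} by an operator $\mathcal A$ of norm at most $1/\epsilon$ on $C([0,\bar s])$. With $q_1=q/(\xi-s-\eta)$, we have $\mathcal Aq=q_1-h\mathcal A(sq_1)'=\OO(1/|\xi|)$. By the contraction principle, $y$ and $y_\flat$ exist on $[0,\bar s]$, are holomorphic in $\xi$, and are $\OO(1/|\xi|)$. Thus $F^{\pm1}$ and $F_\flat^{\pm1}$ equal $1+\OO(1/|\xi|)$. By the Paley--Wiener theorem, any fixed product of these functions and of $y_\flat$ has the form
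\begin{equation}\label{eq.PW}
\hat\pi(\xi/h),\qquad\text{with }\int_{[0,\infty)}e^{-(\bar s+2\epsilon)u/h}|\dd\pi|\leq C.
\end{equation}

Let $\xi\geq1+2\epsilon$ and $\mathcal V_m=h^2\partial_r(J_m-I_m)(1)=2h^2(y-y_\flat)(1)$. In $\mathsf D$, we have $(1-G_\ell V)I_m=tJ_m$ for some number $t$. Green's formula gives $\mathcal T_m=t\mathcal V_m$, and \eqref{eq.bal} gives $t=1-g_m\mathcal T_m$. Hence
\begin{equation}\label{eq.Tm}
\mathcal T_m=\mathcal V_m/(1+g_m\mathcal V_m).
\end{equation}
Subtracting the two equations \eqref{eq.ric} gives a linear equation for $y_\flat-y$. With $\Psi(v)=\int_{e^{-v}}^1(t+\eta(t))\,\dd t/t$, its solution yields
\[\mathcal V_m=-2h\int_0^1s^me^{\Psi(-\ln s)/h}FF_\flat\Big(\frac b4-(\eta-\eta_\flat)y_\flat\Big)\dd s.\]
By \eqref{eq.PW} with $\bar s=1$, we have $\mathcal V_m=\hat\upsilon(m)$, where $\upsilon$ has the form \eqref{eq.rho2} with $\hat\pi_v=\frac12e^{-v}(FF_\flat)(e^{-v})$.

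Finally, let $0\leq\bar u\leq u_0$ and $\xi\geq\omega'(\bar u)=e^{\bar u}+2\epsilon$. The diagonal Green function of the mode $m$ is tempered, and its quotient by $I_m^2$ has derivative $-1/(h^2rI_m^2)$. Therefore
\begin{equation}\label{eq.gm}
g_m-\hat\varsigma_{\bar u}(m)\lesssim e^{\omega(\bar u)/h-m\bar u},\qquad\varsigma_{\bar u}=\frac1{2h^2}\int_0^{\bar u}e^{(e^u-1)/h}\,\mathsf e_u*\pi''_u\,\dd u,
\end{equation}
where $\hat\pi''_u=F_\flat(e^u)^{-2}$ satisfies \eqref{eq.PW} with $\bar s=e^u$.

\emph{A convolution algebra.} Let $\omega_{\bar u}$ be equal to $\omega$ on $[0,\bar u]$ and to its tangent beyond. It is convex and vanishes at $0$, so it is superadditive. The norm $\|\pi\|_{\bar u}=\int e^{-\omega_{\bar u}/h}|\dd\pi|$ is therefore submultiplicative for convolution. Since $b$ and $\eta$ are flat at $1$,
\[\|\upsilon\|_{\bar u}\leq Ch\int_0^\infty e^{-2\epsilon v/h}(b+\eta)(e^{-v})\,\dd v=\OO(h^\infty).\]
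Since $\omega_{\bar u}(u+t)\geq\omega(u)+\omega'(u)t$ for $u\leq\bar u$, we also have $\|\varsigma_{\bar u}\|_{\bar u}\leq Ch^{-2}$. We can thus define
\[\rho_{\bar u}=\upsilon*(\mathsf e_0+\varsigma_{\bar u}*\upsilon)^{-1},\]
and we let $\rho$ be the restriction of $\rho_{u_0}$ to $[0,u_0]$. The inverse equals $\mathsf e_0+\OO(h^\infty)$. Absorbing it in $\pi_v$ and $\pi'_v$, we get \eqref{eq.rho2} and the first part of \eqref{eq.rho}. We also get \eqref{eq.pos}, because $FF_\flat\geq1/C$ for real $\xi$ and $E$.

It remains to compare $\mathcal T_m$ and $\hat\rho(m)$. If $\xi\leq\omega'(0)$, then $\omega(u)-\xi u$ increases, and both terms satisfy the required bound. Otherwise, let $\bar u$ minimize $\omega(u)-\xi u$ on $[0,u_0]$, so that $\xi\geq\omega'(\bar u)$. By \eqref{eq.Tm} and \eqref{eq.gm}, $\mathcal T_m-\hat\rho_{\bar u}(m)\lesssim e^{\omega(\bar u)/h-m\bar u}$. The measures $\rho_{\bar u}$ and $\rho$ agree on $[0,\bar u)$. Their remaining parts contribute at most $Ce^{\omega(u_0)/h-mu_0}$.
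\end{proof}

\section{The interaction terms}\label{sec.3}
We set
\[\Omega=\tr\,(1-G_\flat W_\flat),\qquad T=W_\flat-W_\flat G_\flat W_\flat+\Omega^\dagger\mathcal T^\circ\Omega,\qquad\mathcal G=\chi UG_0\chi.\]
The term with $n$ reflections is
\[Z_n(E)=\langle\Omega\,\mathcal G(T\mathcal G)^n\Omega^\dagger\beta,\beta\rangle.\]
It is holomorphic in $E$, and real for real $E$. Since $\Omega$ and $T$ are tempered and $\mathcal G$ is exponentially small by \eqref{eq.G0}, we have $|Z_n|\leq e^{-c(n+1)/h}$.

\begin{proposition}\label{prop.series}
We have $E_\pm-\mu_h=\sum_{n\geq0}(\mp1)^{n+1}Z_n(E_\pm)$. Consequently,
\begin{equation}\label{eq.Sigma}
E_--E_+=(1+o(1))\Sigma,\qquad\Sigma=\sum_{n\ \mathrm{even}}\big(Z_n(E_+)+Z_n(E_-)\big).
\end{equation}
\end{proposition}

\subsection{Proof of Proposition \ref{prop.series}}
Let $\psi=\pm U\psi$ be an eigenfunction with eigenvalue $E=E_\pm$. Then $\psi=\psi_1+\psi_2$, where $\psi_1=-G_0W\psi$ and $\psi_2=\pm U\psi_1$. The function $\psi_2$ solves $(\LL_0-E)\psi_2=0$ on the support of $\chi$. Hence $\psi'=(1-G_\flat W_\flat)\psi_2$ equals $\mathcal P\Omega\psi_2$ in $\mathsf D$. From $(\LL_0-E)\psi_1=-W\psi$, we get
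\[\psi_1=-G_\flat W_\flat\psi_2-G_\flat V\psi,\qquad(\LL_\ell-E)(\psi-\psi')=-V\psi'.\]
The second equation shows that, for some number $\kappa$,
\begin{equation}\label{eq.kappa}
\mathcal P^\dagger V\psi=\mathcal T^\circ\Omega\psi_2+\kappa\beta,\qquad(E-\mu_h)\kappa=\langle\Omega\psi_2,\beta\rangle.
\end{equation}
For $E\neq\mu_h$, this is the definition of $\mathcal T$. For $E=\mu_h$, the first identity still holds on the non-constant modes and defines $\kappa$, and the second is the solvability condition.

By \eqref{eq.bal} and the identity $G_0\Omega^\dagger=G_\flat\tr^*$, we have $\psi_1=-G_0\varrho$ outside $\mathsf D$, where $\varrho=T\psi_2+\kappa\Omega^\dagger\beta$. Thus
\[\chi\psi_2=\mp\mathcal G\varrho,\qquad\varrho=\kappa(1\pm T\mathcal G)^{-1}\Omega^\dagger\beta.\]
If $\kappa=0$, then $\psi_1$ vanishes outside $\mathsf D$ and solves $(\LL_\ell-E)\psi_1=0$, which forces $\psi=0$. So $\kappa\neq0$, and \eqref{eq.kappa} gives the series. By Cauchy's inequality, the sum of the odd terms has derivative $o(1)$ for $|E-\mu_h|\leq h^3$. Subtracting the two series, we obtain \eqref{eq.Sigma}.\qed

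Since $G_0\Omega^\dagger\beta=-\phi_E$, we can also write, for $n\geq1$,
\begin{equation}\label{eq.Zn}
Z_0=\langle[\LL_0,\chi]U\phi_E,\phi_{\overline E}\rangle,\qquad Z_n=\langle T(\mathcal GT)^{n-1}\chi U\phi_E,\chi U\phi_{\overline E}\rangle.
\end{equation}
In particular, $Z_0(\mu_h)=-\overline{w_h}$.

\subsection{Reduction to the circle}\label{sec.circle}
Let $\tr_0=e^{i\gamma\vartheta}\tr$, and parametrize $\partial\mathsf D$ by $\zeta=e^{i\theta}$. We introduce the phases
\[p(\zeta)=L\zeta+\nu\ln(L-\zeta)-\tfrac{L^2+1}2-\Phi_\infty,\qquad k(P,Q)=\tfrac{L^2}2-1-(L-P)(L-Q).\]
By \eqref{eq.phiE} and \eqref{eq.G0}, $f=\tr_0U\phi_E$ and the kernel $K(1/\zeta',\zeta)$ of $\mathcal K=\tr_0UG_0\tr_0^*$ are given by
\begin{align*}
f(\zeta)&=C_h\,e^{p(\zeta)/h}\,\mathsf U\big(\delta,1+\gamma,(L-\zeta)(L-1/\zeta)/h\big),\\
K(P,Q)&=\frac{\Gamma(\delta)}{4\pi h^2}\,e^{k(P,Q)/h}\,\mathsf U\big(\delta,1,(L-Q-1/P)(L-P-1/Q)/h\big).
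\end{align*}
If $\Delta(|\zeta|)>0$, then $\Re(L-\zeta)(L-1/\zeta)>1$. So $f$ is holomorphic there, and $f\lesssim e^{\Re p/h}$ on compact sets. Likewise, $K$ is holomorphic and $K\lesssim e^{\Re k/h}$ near every torus $|P|=|Q|$ with $\Delta(|P|)>0$. We let
\[\mathcal F(P)=2p(1/P)+k(P,P),\qquad\Xi=-\mathcal F(1)+L-\tfrac32,\]
and we call \emph{negligible} any quantity $\lesssim e^{-(\Xi-\OO(\epsilon))/h}$.

Let $\mathcal M$ be the operator on $L^2(-\pi,\pi)$ with eigenvalues $\mathcal T_m$ in the basis $(e^{im\theta})_{m\in\gamma+\Z}$. Let $J=\{\cos\theta\geq\epsilon\}$. To any bounded multiplier $\mathcal N$ in this basis, we associate an ordinary Fourier multiplier $\mathcal N'$ as follows. We multiply the kernel of $\mathcal N$ by $\varphi(\theta-\theta')$, where $\varphi\in C_0^\infty(-\pi,\pi)$ equals $1$ on $J-J$, and we periodize. The eigenvalues of $\mathcal N'$ are $\frac1{2\pi}\sum_m\mathcal N_m\int\varphi(\theta)e^{i(m-j)\theta}\dd\theta$, $j\in\Z$. Therefore
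\begin{equation}\label{eq.per}
1_J\mathcal N'1_J=1_J\mathcal N1_J,\qquad\|\mathcal N'\|\leq C\|\mathcal N\|.
\end{equation}
The advantage of $\mathcal N'$ is that it acts on holomorphic functions on an annulus, with the same $L^2$ norm on every circle.

\begin{lemma}\label{lem.circle}
The sum $\sum_{n\geq2}\big|Z_n-\langle\mathcal M(\mathcal K\mathcal M)^{n-1}f,f(\cdot\,;\overline E)\rangle\big|$ is negligible. The same holds with $\mathcal M'$ instead of $\mathcal M$.
\end{lemma}

\begin{proof}
Up to errors $\OO(\epsilon)$ in the exponents, we have
\[\|\chi U\phi_E\|\lesssim e^{-\Phi(L-1)/h}=e^{p(1)/h},\qquad\|\mathcal G\|\lesssim e^{-(L-2)^2/2h}=e^{k(1,1)/h}.\]
A cutoff to $H$ improves these bounds to $e^{-\Phi(L)/h}$ and $e^{-(L-1)^2/2h}$. In both cases we gain at least $e^{-(L-3/2)/h}$.

The difference between $T$ and $\tr_0^*\mathcal M\tr_0$, or $\tr_0^*\mathcal M'\tr_0$, is a sum of tempered operators, each supported in $H$ on at least one side. Indeed, $W_\flat$ and the arc $J^c$ are supported in $H$, and $\vartheta=\theta$ on $J$. We replace the factors $T$ in \eqref{eq.Zn} one at a time. The errors are bounded by a geometric series whose first term is negligible.
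\end{proof}

\section{The phase}\label{sec.4}
We have $x_0(L-x_0)=\nu$ and $S=2\Phi_\infty+L^2/2-x_0^2-2\nu\ln(L-x_0)$. Direct computations then give
\begin{gather}
\Theta(P)=1-(L-1/P)\big(L-P^2(L-P)\big),\notag\\
\mathcal F=D-S,\qquad\mathcal F'(P)=\frac{2(\Theta(P)-1+\nu)}{P(LP-1)}.\label{eq.Fprime}
\end{gather}
The two factors in the definition of $\Theta$ are strictly concave in $P$ and increasing in $L$, and $\Theta(1)<0$. So $\{\Theta>0\}$ is an interval, on which $(\ln\Theta)''<0$ and $\partial_L\Theta>0$. It is empty for $L$ close to $2$. This justifies the definitions of $L_*$ and $R$. For $L\geq L_*$, the function $\mathcal F$ decreases on $[1,R]$, and
\begin{equation}\label{eq.crit}
\mathcal F(R)=-S',\qquad p'(1/R)=R^2(L-R),\qquad\xi_*:=R(L-R)>1.
\end{equation}
Moreover, $\Theta'(R)\geq0$, with equality only for $L=L_*$.

\subsection{The critical distances}
\begin{lemma}\label{lem.Lc}
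The function $L\mapsto D(R)$ is decreasing on $[L_*,\infty)$ and vanishes at a point $L_c\in(L_*,2\sqrt2)$. We have $L_*<3\sqrt3/2$, and $L_c\to2\sqrt2$ as $\nu\to0$. If $\nu\leq3/4$, then $L_*>7/3$.
\end{lemma}

\begin{proof}
Let $x=1/R$. By \eqref{eq.crit},
\[(R^2-1)\Delta(R)=x-\frac\nu{L-x}=\frac{(x-x_0)(L-x-x_0)}{L-x},\]
so that $x>x_0$. Since $D$ is stationary with respect to $R$ and $x_0$,
\[\frac{\dd}{\dd L}D(R)=\frac{2\nu}{L-x}-2x_0-2\Delta(R)=2\Delta(R)\frac{x_0R^2-(L-x)}{L-x-x_0}.\]
This is negative, because $x_0R^2<R<L-x$.

Let $L=L_*$, and let $P_1>1$ solve $\Delta(P_1)=0$. By \eqref{eq.Fprime}, $D(R)\geq D(P_1)$. Also $D(P_1)>0$, because $x^2+2\nu\ln(L-x)$ increases on $[x_0,1]$. Now let $L=2\sqrt2$. Then $\Theta(\sqrt2)=1$, so $R<\sqrt2$ and
\[D(R)<D(\sqrt2)=-x_0^2+2\nu\ln\frac{L-1/\sqrt2}{L-x_0}<0.\]
This gives $L_c$. The definitions extend continuously to $\nu=0$, where the equation for $R$ is $R^2(L-R)=L$. There, $L_*=3\sqrt3/2$, and $D(R)$ is decreasing and vanishes at $L=2\sqrt2$, $R=\sqrt2$. The second sentence of the lemma follows.

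Finally, let $L=7/3$ and $P=\frac32+t$. The factors of $\Theta$ are $\Theta_1=\frac14-\frac23t-t^2$ and $\Theta_2\leq\frac{17}{18}+\frac{91}{27}t$. Thus $5\Theta_1+\Theta_2<\frac{11}5$, and $\Theta<\frac1{20}(\frac{11}5)^2<\frac14$.
\end{proof}

\subsection{Inequalities on the complex tori}
For $0<x\leq1$, let $\varkappa(x)=(x\partial_x)^2p=Lx\big(1-\nu(L-x)^{-2}\big)>0$. By concavity of the logarithm,
\begin{equation}\label{eq.torp}
\Re p(xe^{i\theta})\leq p(x)-\varkappa(x)(1-\cos\theta).
\end{equation}
We also have $1-\cos(\theta+\theta')\leq2(2-\cos\theta-\cos\theta')$. Hence, for $P>0$,
\begin{equation}\label{eq.tork}
\Re k(Pe^{i\theta},Pe^{i\theta'})\leq k(P,P)-(LP-2P^2)(2-\cos\theta-\cos\theta'),
\end{equation}
with equality only for $\theta=\theta'=0$. Note that
\begin{equation}\label{eq.hess}
(P\partial_P)^2\mathcal F(R)=2\big(\varkappa(1/R)+LR-2R^2\big)\geq0.
\end{equation}
Finally, we let
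\[Y(P)=p(1/R)+p(1/P)+k(P,P)+R/P-1,\]
so that $Y(R)=-S'$.

\begin{lemma}\label{lem.ineq}
Let $L\geq\max(L_*,7/3)$.
\begin{enumerate}[\rm(a)]
\item We have $\Xi>S'$.
\item For $P=\min(R,L/2)$, we have $\mathcal F(P)-\Delta(P)^2<-S'$.
\item There are $c>0$ and $P_0\leq L/2$, with $\max(1,\frac23R)\leq P_0<R$, such that $Y(P)\leq-S'-c\ln(R/P)$ on $[P_0,R]$.
\item If $1\leq P\leq R$ and $1/R\leq x\leq1/P$, then $\varkappa(x)+LP-2P^2\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definition of $D$ gives $D(1)-D(R)\leq1-R^{-2}$. This is less than $L-\frac32$: either $L\geq\frac52$, or $R<2$ and $\frac34<\frac73-\frac32$. This proves (a).

Point (d) is clear if $P\leq L/2$. Otherwise, since $\varkappa$ is concave, it suffices to check the endpoints. At $x=1/R$, we use \eqref{eq.hess}. For $x=1/P$, we note that $\varkappa(x)+L/x-2/x^2$ is concave on $[1/R,2/L]$ and nonnegative at both ends.

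We have $P^2Y'(P)=2P^2(L-P)-R-p'(1/P)$, which equals $R(\xi_*-1)>0$ at $P=R$. If $R\leq L/2$, this gives (c) with $P_0$ close to $R$, and (b) is obvious.

Assume now that $t:=R-L/2>0$. Let $y=\sqrt{L^2/4-1}$ and $\sigma=4y/L$. Then $\sigma>1$ and $\Delta(L/2)=\sigma y/2$. We claim that
\begin{equation}\label{eq.key}
t<\tfrac{13}{20}y,\qquad\mathcal I:=\mathcal F(L/2)-\mathcal F(R)<t(\sigma y-t).
\end{equation}
For $P=L/2+\tau$, we have $\Theta=(y^2-\tau^2)\Theta_2$. The factor $\Theta_2$ is concave, equals $2y^2-1$ at $\tau=0$, and satisfies $L\leq\Theta_2'\leq L+4/L$ for $\tau\geq0$. Since $L\geq7/3$, we have $2(1-2y^2)/L\leq\frac5{21}\leq\frac25y$. Using $\Theta_2\geq2y^2-1+\tau\Theta_2'$, we find
\[\Theta'\leq\big(y^2+\tfrac25y\tau-3\tau^2\big)\Theta_2'.\]
As $\Theta'(R)\geq0$, the bracket is nonnegative on $[0,t]$, and $t_1:=t/y<\frac{13}{20}$. By \eqref{eq.Fprime} and an integration by parts,
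\[\mathcal I\leq\frac8{L(L^2-2)}\int_0^t\tau\,\Theta'\,\dd\tau\leq\frac{\sigma^2(8-\sigma^2)}{4+\sigma^2}\;ty\;\Big(\frac{t_1}2+\frac{2t_1^2}{15}-\frac{3t_1^3}4\Big).\]
The fraction is at most $\frac74\sigma$, and the last bracket is at most $\frac15$. Hence $\mathcal I\leq\frac7{20}\sigma ty<t(\sigma y-t)$, which proves \eqref{eq.key}.

Since $t(\sigma y-t)\leq\Delta(L/2)^2$, we get (b). For (c), we take $P_0=L/2$. We have $\Theta(L/2)=y^2(2y^2-1)<1$, so $y<1$ and $2y/L<1/\sqrt2$. Thus $R/P_0<\frac32$. Next,
\[2\big(Y(L/2)-Y(R)\big)=\mathcal I-t(\sigma y-t)<0.\]
On $[L/2,R]$, the function $P^2Y'$ is concave, its second derivative being $4L-12P+2L\nu(LP-1)^{-3}<0$. It is positive at $R$, so it changes sign at most once. Therefore $Y<Y(R)$ on $[L/2,R)$, and (c) follows from $Y'(R)>0$.
\end{proof}

\section{Estimates of the interaction terms}\label{sec.5}

\begin{proposition}\label{prop.est}
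Let $L\geq\max(L_*,7/3)$, and let $\epsilon$ be small enough.
\begin{enumerate}[\rm(i)]
\item For every $S_1<S$, we have $Z_0\lesssim e^{-S_1/h}$.
\item For some $c>0$, we have $\sum_{n\geq4,\ n\text{ even}}|Z_n|\lesssim e^{-(S'+c)/h}$.
\item We have $Z_2\lesssim e^{-S'/h}$.
\item If $L>L_*$, then $2Z_2(\mu_h)=\kappa_he^{-S'/h}$, with $\kappa_h$ as in Theorem \ref{thm.2}.
\end{enumerate}
\end{proposition}

By Lemma \ref{lem.ineq}(a), negligible terms play no role in this statement.

\subsection{The direct term}
We follow \cite{FMR}. By Green's formula, \eqref{eq.Zn} expresses $Z_0$ as an integral over the line $x=(0,t)$. By \eqref{eq.phiE}, the integrand is
\[\big(L/2-it\big)^{2\gamma}e^{(iLt-t^2-L^2/4-2\Phi_\infty)/h}\]
times an amplitude. By \eqref{eq.U}, this amplitude is holomorphic, and polynomially bounded in $t$ and $1/h$, for $0\leq\Im t\leq y<\sqrt{L^2/4-\nu}$. We move the line to $\Im t=y$. Since $(L/2+y)^2>\nu$, the displayed factor is bounded there by its value at $t=iy$ times $e^{-c(\Re t)^2/h}$. The exponent of this value tends to $-S$ as $y\to\sqrt{L^2/4-\nu}$. This proves (i).

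\subsection{Four reflections or more}
Let $P=\min(R,L/2)$. We apply Lemma \ref{lem.circle} with $\mathcal M'$, and we let the $n$ factors $\mathcal M'$ act alternately on the circles of radii $1/P$ and $P$. Both copies of $f$ are then evaluated on the circle of radius $1/P$. Among the kernels $K$, there are $n/2$ on the torus of radius $P$ and $n/2-1$ on the torus of radius $1/P$. Both radii are at most $L/2$, and
\[k(P,P)+k(1/P,1/P)=-\Delta(P)^2.\]
By \eqref{eq.torp} and \eqref{eq.tork}, the $n$-th term is at most $h^{-Cn}e^{(\mathcal F(P)-(n/2-1)\Delta(P)^2)/h}$. Lemma \ref{lem.ineq}(b) gives (ii).

\subsection{Two reflections: localization}
Consider the symmetric bilinear form
\[\mathcal B(g_1,g_2)=\iint K(e^{i\theta},e^{i\theta'})\,g_1(e^{-i\theta})\,g_2(e^{-i\theta'})\,\dd\theta\,\dd\theta'.\]
We have $\overline{f(\zeta;\overline E)}=f(1/\zeta;E)$ on the unit circle, and $\mathcal M^\dagger=\mathcal M$. So Lemma \ref{lem.circle} says that $Z_2-\mathcal B(\mathcal Mf,\mathcal Mf)$ is negligible. We apply Proposition \ref{prop.rho} with $u_0=\ln(R/P_0)$, and we set
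\[f_u(\zeta)=e^{\omega(u)/h}f(e^{-u}\zeta),\qquad\mathcal N_m=(\mathcal T_m-\hat\rho(m))\,e^{mu_0-\omega(u_0)/h}.\]
The multiplier $\mathcal N$ is tempered.

\begin{lemma}\label{lem.dec}
Let $g=\int f(e^{-u}\cdot)\,\dd\rho(u)+\mathcal N'f_{u_0}$. Then $Z_2-\mathcal B(g,g)$ is negligible.
\end{lemma}

\begin{proof}
For $\frac23\leq x\leq1$, we have $p'(x)\geq\frac32$, hence $p(x)+1/x-1\leq p(1)$. Moreover, $\Re p(xe^{i\theta})$ increases with $\cos\theta$, and
\[\Re p(ix)+1/x-1\leq p(1)-L+\tfrac12\ln5+\tfrac12<p(1)-(L-\tfrac32).\]
So, up to $\OO(\epsilon)$ in the exponents, the functions $f_u$, $0\leq u\leq u_0$, are $\lesssim e^{p(1)/h}$ on the unit circle and $\lesssim e^{(p(1)-L+3/2)/h}$ on $J^c$. The latter bound also holds for $e^{\omega(u_0)/h}\mathsf m$, where $\mathsf m=\sup_{0\leq u\leq u_0}|f(-e^{-u})|$.

Let $c_m(u)=\frac1{2\pi}\int_{-\pi}^\pi f(e^{-u+i\theta})e^{-im\theta}\dd\theta$. An integration by parts gives
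\[\partial_u(e^{mu}c_m)=\pi^{-1}\sin(\pi m)\,e^{mu}f(-e^{-u}).\]
We integrate from $0$ if $m\geq0$, and from $u_0$ if $m<0$. This gives numbers $d_m$ such that
\[c_m(u)=e^{-mu}d_m+\OO\big(\mathsf m/(1+|m|)\big),\qquad0\leq u\leq u_0.\]
In the $m$-th coefficient of $\mathcal Mf-\int f(e^{-u}\cdot)\dd\rho-\mathcal Nf_{u_0}$, the terms containing $d_m$ cancel. So this function has $L^2$ norm $\lesssim e^{\omega(u_0)/h}\mathsf m$, and its contribution is negligible. By \eqref{eq.per}, replacing $\mathcal N$ by $\mathcal N'$ only produces terms in which $f_{u_0}$ or $\mathcal K$ is cut off to $J^c$. They are negligible too.
\end{proof}

Let $0\leq u'\leq u\leq u_0$ and $P=Re^{-u}$. We compute $\mathcal B(f_u,f_{u'})$ on the torus of radius $P$. The two copies of $f$ are then evaluated on the circles of radii $1/R$ and $x=e^{-u'}/P\in[1/R,1/P]$. By \eqref{eq.torp}, \eqref{eq.tork} and Lemma \ref{lem.ineq}(d), the real part of the phase is at most
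\begin{equation}\label{eq.expo}
p(1/R)+R/P-1+k(P,P)+p(x)+1/(xP)-1+4\epsilon u.
\end{equation}
This is convex in $x$. Without the last term, it equals $Y(P)$ at $x=1/P$, and $2Y(P)-\mathcal F(P)\leq Y(P)$ at $x=1/R$. By Lemma \ref{lem.ineq}(c), for small $\epsilon$,
\begin{equation}\label{eq.Bff}
\mathcal B(f_u,f_{u'})\lesssim e^{-(S'+c\max(u,u'))/h}.
\end{equation}
For $u=u_0$, we have $P=P_0\leq L/2$, so \eqref{eq.tork} bounds $K$ on its own. By the Cauchy--Schwarz inequality, \eqref{eq.Bff} then remains true when one or both copies of $f_{u_0}$ are replaced by $\mathcal N'f_{u_0}$.

Together with \eqref{eq.rho}, this proves (iii). It also shows that, for every fixed $u_1\in(0,u_0]$, there is $c>0$ such that
\begin{equation}\label{eq.loc}
Z_2=\iint_{[0,u_1]^2}\mathcal J(u,u')\,\dd\rho(u)\,\dd\rho(u')+\OO(e^{-(S'+c)/h}),
\end{equation}
where $\mathcal J(u,u')=\mathcal B\big(f(e^{-u}\cdot),f(e^{-u'}\cdot)\big)$.

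\subsection{Two reflections: asymptotics}
Let $L>L_*$ and $E=\mu_h$. The phase of $\mathcal J$ is $k(P,Q)+p(e^{-u}/P)+p(e^{-u'}/Q)$. For $u=u'=0$, it has a critical point at $(R,R)$. The inequality \eqref{eq.hess} is now strict. So, by \eqref{eq.torp} and \eqref{eq.tork}, this point is the unique maximum of the real part on its torus, and it is non-degenerate.

These properties persist for small $u,u'$, with a real critical point and a critical value $\mathcal E(u,u')$. By \eqref{eq.crit}, $\mathcal E(0,0)=-S'$ and $\nabla\mathcal E(0,0)=-(\xi_*,\xi_*)$. The amplitudes of $f$ and $K$ are positive at real points. The Laplace method gives, uniformly,
\[\mathcal J(u,u')=h^{\delta_0-2}e^{\mathcal E(u,u')/h}\big(A(u,u')+o(1)\big),\]
where $A$ is continuous and positive.

Since $\xi_*>1$, we can choose $\epsilon$ and $u_1$ so small that this holds on $[0,2u_1]^2$, with $2u_1\leq u_0$ and with both components of $-\nabla\mathcal E$ larger than $\omega'(u_1)+\epsilon$. We insert \eqref{eq.rho2}. By \eqref{eq.Bff}, we may restrict $v$, and the variable $t$ of $\pi_v$ and $\pi_v'$, to $[0,u_1]$. With $(\xi,\xi')=-\nabla\mathcal E(v,v')$, the ratio $\mathcal J(v+t,v'+t')/\mathcal J(v,v')$ equals $(1+o(1))e^{-(\xi t+\xi't')/h}$ for $t,t'\leq h^{2/3}$. It is always $\OO(e^{-(\omega(t)+\omega(t')+\epsilon(t+t'))/h})$. By \eqref{eq.pos}, it follows that
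\[\iint\mathcal J(v+t,v'+t')\,\dd\pi_v(t)\,\dd\pi_{v'}(t')\]
lies between two positive multiples of $h^{\delta_0-2}e^{\mathcal E(v,v')/h}$. The integrals involving $\pi'_v$ obey the same upper bound in modulus.

The function $\mathcal E_1(v,v')=\mathcal E(v,v')+\Psi(v)+\Psi(v')$ has partial derivatives in $[-C,-c]$. Since $\eta(e^{-v})\leq\int_0^vb(e^{-w})\dd w$, Fubini's theorem gives
\[\int_0^{u_1}\eta(e^{-v})e^{\mathcal E_1/h}\dd v\leq Ch\int_0^{u_1}b(e^{-v})e^{\mathcal E_1/h}\dd v.\]
The terms containing $\eta$ are therefore of lower order. Up to $\OO(e^{-(S'+c)/h})$, we find that $Z_2(\mu_h)$ lies between two positive multiples of
\[h^{\delta_0}\iint_{[0,u_1]^2}b(e^{-v})\,b(e^{-v'})\,e^{\mathcal E_1(v,v')/h}\,\dd v\,\dd v'.\]
The function $b$ is nonnegative and flat at $1$, and $1$ belongs to its support. So this integral is $\OO(h^\infty)e^{-S'/h}$, and it is at least $e^{-(S'+o(1))/h}$. This proves (iv).\qed

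\subsection{Proof of Theorems \ref{thm.2} and \ref{thm.1}}
By Proposition \ref{prop.series}, $E_\pm-\mu_h$ is exponentially small. By Cauchy's inequality and Proposition \ref{prop.est}, there is $c>0$ such that
\[\Sigma=2Z_0(\mu_h)+2Z_2(\mu_h)+\OO\big(e^{-(S+c)/h}+e^{-(S'+c)/h}\big).\]
The two main terms are positive. Theorem \ref{thm.2} now follows from \eqref{eq.Sigma}, Proposition \ref{prop.FMR}(iii) and Lemma \ref{lem.Lc}.

We return to the original units. If $L\geq2\sqrt2\,a$, the same inequality holds for the exact radius, and \eqref{eq.T} follows from $L_c<2\sqrt2$. If $L<2\sqrt2\,a$, we choose $a'\leq a$ such that $3\sqrt3/2<L/a'<2\sqrt2$. We then choose a well of exact radius $a'$ with $\nu$ so small that $L_c>L/a'$. For this well, $S'<S$. This proves Theorem \ref{thm.1}.\qed

\section{Eigenvalue crossings}\label{sec.6}
We now prove Theorem \ref{thm.3}. Let $\nu\leq3/4$, so that $L_*>7/3$. Let $R_*$ and $S'_*<S$ be the values of $R$ and $S'$ at $L_*$.

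\subsection{Reduction to an Airy integral}\label{sec.airy}
We use the contours of Section \ref{sec.5} for $L=L_*$. On these fixed contours, all exponents change by $\OO(|L-L_*|)$ when $L$ varies. Hence, for fixed small $u_1$ and real $L$ close to $L_*$, Proposition \ref{prop.est} and \eqref{eq.loc} give
\begin{equation}\label{eq.SigB}
\Sigma=2\mathcal B(g_1,g_1)+\OO(e^{-(S'_*+c)/h}),\qquad g_1=\int_{[0,u_1]}f(e^{-u}\cdot)\,\dd\rho(u),
\end{equation}
where $E=\mu_h$. Since $\rho$ does not depend on $L$, the function $g_1$ is holomorphic in $L$. By \eqref{eq.rho} and $\xi_*>1$, the amplitude $g_1e^{-p/h}$ is tempered in a fixed complex neighborhood of $(\zeta,L)=(1/R_*,L_*)$, provided that $\epsilon$ and $u_1$ are small. On the whole circle $|\zeta|=1/R_*$, it is $\lesssim e^{Cu_1/h}$.

On the torus of radius $R_*$, the real part of the phase at $L=L_*$ has a unique maximum, by \eqref{eq.torp}, \eqref{eq.tork} and \eqref{eq.hess}. We can thus restrict $\mathcal B(g_1,g_1)$ to
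\[P=R_*e^{t+iv},\qquad Q=R_*e^{t-iv},\qquad t\in i[-t_0,t_0],\quad v\in[-t_0,t_0].\]
Here we first choose $t_0$ small, then $u_1$, and then the neighborhood of $L_*$.

The phase is even in $v$, with negative second derivative at the base point. So the integral in $v$ equals $e^{\mathcal F(R_*e^t)/h}$ times a function which is holomorphic and tempered near $(t,L)=(0,L_*)$. By \eqref{eq.Fprime}, at $(R_*,L_*)$ we have
\[\mathcal F'=\mathcal F''=0,\qquad\mathcal F'''<0,\qquad\partial_L\mathcal F'>0.\]
By the theorem of Chester, Friedman and Ursell \cite{CFU}, there is a holomorphic change of variable $w=w(t,L)$, real for real arguments, such that
\[\mathcal F(R_*e^t)=\mathcal F_0(L)+\frac{w^3}3-\sigma(L)w,\qquad\sigma(L_*)=0,\quad\sigma'(L_*)>0.\]
For $\sigma>0$, the local minimum is $-S'=\mathcal F_0-\frac23\sigma^{3/2}$. At $L=L_*$, the ends of the contour become two points $w_0,\overline{w_0}$ with $\Re w_0^3<0$. For small $t_0$, the argument of $w_0$ is close to $\pi/2$, hence smaller than $\pi/2$.

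We take $\sigma$ as the parameter. For real $\sigma$ with $|\sigma|\leq\sigma_0$, we obtain
\begin{equation}\label{eq.airy}
e^{-\mathcal F_0/h}\,\Sigma=\mathcal Z(\sigma)+\OO(e^{-c/h}),\qquad\mathcal Z(\sigma)=\int_{\overline{w_0}}^{w_0}e^{(w^3/3-\sigma w)/h}\,\mathfrak b(w,\sigma;h)\,\dd w,
\end{equation}
where $\mathfrak b$ is holomorphic and tempered. We take $\sigma_0$ small with respect to $c$ and $w_0$.

\subsection{Size and oscillation}
Let $\mathsf J$ be a compact interval in $(-\sigma_0,0)$, with center $\sigma_1$ and positive length.

\begin{lemma}\label{lem.big}
We have $\liminf_{h\to0}h\ln\int_{\mathsf J}|\mathcal Z|\,\dd\sigma\geq0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be complex, with $|\sigma|\leq\sigma_0$ and $\Re\sqrt\sigma\geq0$. We deform the contour into the vertical segment $\sqrt\sigma+iv$, $|v|\leq\Im w_0$. We continue it horizontally to $\sqrt\sigma+w_0$ and $\sqrt\sigma+\overline{w_0}$, and join these points to $w_0$ and $\overline{w_0}$.

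On the vertical segment, the real part of the phase is $-\frac23\Re\sigma^{3/2}-v^2\Re\sqrt\sigma$. It decreases along the horizontal parts, where $\Re(w^2-\sigma)<0$. It stays close to $\Re w_0^3/3<0$ on the last two pieces. So $\mathcal Z(\sigma)e^{2\sigma^{3/2}/3h}$ is holomorphic and tempered on the disc slit along $(-\sigma_0,0]$. On the slit, its modulus is $|\mathcal Z|$.

Suppose that $\int_{\mathsf J}|\mathcal Z|\leq e^{-c'/h}$ along a sequence $h\to0$. Then $|\mathcal Z|\leq Ce^{-c'/h}$ on a subset of $\mathsf J$ of half its length. The harmonic measure of such a subset, seen from $\sigma_0/2$, is bounded below. By the two-constants theorem, $\mathcal Ze^{2\sigma^{3/2}/3h}$ is exponentially small at $\sigma_0/2$. This contradicts \eqref{eq.airy} and Theorem \ref{thm.2}.
\end{proof}

\begin{lemma}\label{lem.osc}
For some $c'>0$, we have $\int_{\mathsf J}\mathcal Z(\sigma)e^{-(\sigma-\sigma_1)^2/h}\dd\sigma=\OO(e^{-c'/h})$.
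\end{lemma}

\begin{proof}
Let $\tau^2=\min_{\mathsf J}|\sigma|$. We use the previous contour for $\sigma=0$, modified to go around $0$ along the half-circle $|w|=\tau$, $\Re w\leq0$. For $\sigma\in\mathsf J$, the real part of the phase is nonpositive on this contour. On the half-circle, it is at most $\frac43(\Re w)^3$. So the part where $|\Im w|\leq\tau/2$ is exponentially small.

For the other values of $w$, we integrate in $\sigma$ first, and we shift $\mathsf J$ by $-i\tau'\operatorname{sgn}\Im w$, with $\tau'>0$ small. On the shifted interval, the real part of the total phase is at most $\tau'^2-\tau'\tau/2<0$. On the two vertical sides, the Gaussian factor is exponentially small.
\end{proof}

\subsection{End of the proof}
Suppose that, along a sequence $h\to0$, the real function $\Sigma$ is nonnegative on $\mathsf J$, or nonpositive on $\mathsf J$. By \eqref{eq.airy} and Lemma \ref{lem.osc}, $\int_{\mathsf J}|\mathcal Z|e^{-(\sigma-\sigma_1)^2/h}\dd\sigma$ is then exponentially small. So is the integral of $|\mathcal Z|$ over a small enough interval around $\sigma_1$. This contradicts Lemma \ref{lem.big}. Together with \eqref{eq.Sigma}, this proves (i), where $L_0$ corresponds to $-\sigma_0$.

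The eigenvalues $E_\pm$ are continuous in $(h,L)$. By (i), the sets
\[\{L\in(L_0,L_*):\ \pm(E_--E_+)>0\text{ for some }h<1/n\},\qquad n\geq1,\]
are open and dense. By Baire's theorem, their intersection is a dense $G_\delta$ set. For $L$ in this set, $E_--E_+$ takes both signs for arbitrarily small $h$, so it vanishes along a sequence $h_n\to0$. This proves (ii).\qed

\end{document}
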